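\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\gamma^{\mathrm{ID}}}

\title{On the size of identifying codes and dominating sets\\ in connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An identifying code of a graph $G$ is a dominating set that meets the closed neighbourhoods of the vertices in pairwise distinct sets. Let $\M(G)$ and $\gamma(G)$ denote the minimum sizes of an identifying code and of a dominating set. We prove that $\M(G)+\gamma(G)\le n+1$ for every connected identifiable graph $G$ on $n$ vertices. Equality occurs for every value of $\gamma(G)$, and a code and a dominating set satisfying the inequality can be found in polynomial time. A bound of this kind was previously known for trees. We also prove that if any two closed neighbourhoods differ in at least $d$ vertices, then $\M(G)\le(2+o_d(1))\frac{\ln d}{d}\,n$. This bound needs no assumption on the degrees or the girth, and the constant~$2$ is best possible.
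\end{abstract}

\section{Introduction}

An identifying code is a dominating set which also tells the vertices of a graph apart. Karpovsky, Chakrabarty and Levitin~\cite{KCL98} defined these codes in order to locate faults in networks of processors. They are a special case of test covers, for which the basic upper bound is Bondy's theorem on induced subsets~\cite{B72}. A central extremal question is how many vertices can always be left out of an identifying code~\cite{CFHL1,CFHL2,FGKNPV,FKKR,FL22,FP12,GM07}.

We show that in a connected graph this number is at least the domination number minus one. We also determine the asymptotically best bound for graphs in which no two neighbourhoods are close to each other.

\subsection{Notations and definitions}

Graphs are finite, simple and nonempty. Unless stated otherwise, $G$ has vertex set $V$, order $n$ and maximum degree $\Delta$. We write $N(v)$ for the set of neighbours of $v$, and $B(v)=N(v)\cup\{v\}$ for its \emph{ball}. Symmetric difference is denoted by $\oplus$. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. A \emph{leaf} is a vertex of degree~$1$, and its neighbour is a \emph{support}.

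The \emph{trace} of a vertex $v$ on a set $T\subseteq V$ is $B(v)\cap T$. The set $T$ \emph{dominates} the vertices with a nonempty trace, and it \emph{separates} two vertices if their traces differ. It is a \emph{dominating set} if it dominates $V$, and an \emph{identifying code} if in addition it separates every two distinct vertices. The minimum sizes of such sets are $\gamma(G)$ and $\M(G)$. Distinct vertices with the same ball are \emph{twins}. An identifying code exists exactly when there are no twins, and $G$ is then called \emph{identifiable}.

\subsection{Main results and motivation}

Gravier and Moncel~\cite{GM07} proved that $\M(G)\le n-1$ for identifiable graphs with at least one edge. The graphs attaining this bound were classified in~\cite{FGKNPV}. Much of the later work is directed at the following conjecture.

\begin{conjecture}[Foucaud, Klasing, Kosowski and Raspaud~\cite{FKKR}]\label{conj}
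For some absolute constant $c$, all connected identifiable graphs with $n\ge2$ satisfy $\M(G)\le n-\frac n\Delta+c$.
\end{conjecture}

Its authors obtained the bound $n-\frac{n}{\Delta+o(\Delta)}$ for triangle-free graphs. Foucaud and Perarnau~\cite{FP12} obtained $n-\frac{n}{\Theta(\Delta)}$ for regular graphs and for graphs of bounded clique number, and $n-\frac{n}{\Theta(\Delta^3)}$ in general. Chakraborty, Foucaud, Henning and Lehtil\"a proved the conjecture for trees~\cite{CFHL1} and then for triangle-free graphs~\cite{CFHL2}.

A single vertex of large degree makes all these bounds weak, so one would like to replace $n/\Delta$ by a parameter which reflects the whole graph. Foucaud and Lehtil\"a~\cite{FL22} showed that $\M(G)\le n-s$ if $G\neq P_4$ is a connected bipartite graph with $n\ge4$ and with $s$ supports. For trees other than $P_4$ with $n\ge3$, this was strengthened in~\cite{CFHL1} to $\M(G)\le n-\gamma(G)$. Our main result, Theorem~\ref{th:main}, is that
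\begin{equation}\label{eq:main}
\M(G)+\gamma(G)\le n+1
\end{equation}
holds for \emph{every} connected identifiable graph. The inequality is sharp for each value of $\gamma(G)$.

Thus every lower bound on the domination number gives an upper bound on identifying codes. The simplest one, $\gamma(G)\ge\frac n{\Delta+1}$, already removes the triangle-free hypothesis from the main theorem of~\cite{FKKR}. It gives Conjecture~\ref{conj} with $\Delta+1$ in place of $\Delta$; the exact form of the conjecture is not proved here.

Our second result concerns the conditions under which a small proportion of the vertices suffices. For domination, minimum degree $\delta$ guarantees $\gamma(G)\le\frac{1+\ln(\delta+1)}{\delta+1}\,n$; see~\cite{AS}. For identification, the natural counterpart of the minimum degree is $d=\min_{u\ne v}|B(u)\oplus B(v)|$. The standard argument, used by Babai~\cite{Ba80} and in a fractional form by Gravier et al.~\cite{GPRSV}, gives about $\frac{2\ln n}{d}\,n$ vertices. This says nothing when $d\le2\ln n$. Theorem~\ref{th:dist} replaces $\ln n$ by $\ln d$:
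\[
\M(G)\le(2+o_d(1))\frac{\ln d}{d}\,n,
\]
where $o_d(1)$ tends to $0$ as $d\to\infty$, uniformly in $G$. The constant $2$ is optimal. This extends and sharpens the bound $(\frac32+o_\delta(1))\frac{\ln\delta}{\delta}\,n$ proved in~\cite{FP12} for graphs of girth at least~$5$.

\subsection{Organization of the paper}

Section~\ref{sec:ideas} outlines the proof of~\eqref{eq:main}. The tools are developed in Sections~\ref{sec:prelim} to~\ref{sec:leaves} and are combined in Section~\ref{sec:main}. Section~\ref{sec:far} treats graphs whose balls are far apart, and Section~\ref{sec:algo} gives an algorithmic version of the main theorem.

\section{The upper bound}

\subsection{Proof ideas}\label{sec:ideas}

Deleting vertices can create twins, which obstructs an induction on $\M$. We therefore use the \emph{gain} of a set: the number of its nonempty traces minus its size. The maximum gain is defined for all graphs, and it equals $n-\M(G)$ for identifiable ones.

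We look for a set $W$ such that $G-W$ is connected, and such that putting $W$ back raises the maximum gain at least as much as the domination number. We have no control over the solution in $G-W$. Hence we prepare two ways of extending it, one for the case where it dominates certain vertices of $W$ and one for the case where it does not.

To find $W$, we grow a connected set for as long as it fails to dominate the graph. This device is familiar from proofs of Dirac's theorem on simplicial vertices and its generalizations; see~\cite{BB98}. It produces $W$ unless the undominated part is a leaf. If that always happens, then the graph has an end consisting of leaves and supports, which we handle directly.

\subsection{Preliminary results}\label{sec:prelim}

\begin{definition}
Let $G$ be any graph, possibly with twins. For $T\subseteq V$, let $t_G(T)$ be the number of distinct nonempty traces on $T$. The \emph{gain} of $T$ is $g_G(T)=t_G(T)-|T|$, and $g(G)=\max_{T\subseteq V}g_G(T)$.
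\end{definition}

The empty set shows that $g(G)\ge0$. The next lemma is the usual argument for Bondy's theorem~\cite{B72}. Crowston et al.~\cite{CGJSY} use the same comparison between the number of classes and the number of tests for test covers.

\begin{lemma}\label{lem:gain}
Let $G$ be a graph.
\begin{enumerate}
\item If $H$ is an induced subgraph of $G$, then $g(H)\le g(G)$.
\item Every $T\subseteq V$ extends to a dominating set of gain at least $g_G(T)$.
\item If $G$ is identifiable, then every $T\subseteq V$ extends to an identifying code of size at most $n-g_G(T)$, and $\M(G)=n-g(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T\subseteq V(H)$, the vertices of $H$ have the same traces in $H$ as in $G$. This gives the first statement.

Suppose that we add to $T$ an undominated vertex, or a vertex which separates a pair not yet separated. Then $t_G(T)$ grows by at least one, so the gain does not decrease. Repeating this yields a dominating set and, if $G$ is identifiable, an identifying code. Finally, an identifying code $C$ has gain exactly $n-|C|$.
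\end{proof}

\begin{definition}
Let $G$ be connected. A nonempty proper subset $W$ of $V$ is \emph{reducible} if $G-W$ is connected and, for some integer $k\ge0$,
\[
\gamma(G)\le\gamma(G-W)+k\qquad\text{and}\qquad g(G)\ge g(G-W)+k.
\]
\end{definition}

The first reducible sets are single vertices.

\begin{lemma}\label{lem:single}
Let $u,v$ be distinct vertices of a connected graph $G$, where $v$ is not a cut vertex. Suppose that for each $x\in B(u)\setminus\{v\}$, some neighbour $w$ of $v$ satisfies $B(x)\subseteq B(w)$. Then $\{v\}$ is reducible. In particular, this holds if $B(u)\subseteq B(v)$.
\end{lemma}

\begin{proof}
A dominating set of $G-v$ contains some $x\in B(u)\setminus\{v\}$. Replacing $x$ by the corresponding $w$ gives a dominating set of $G$. Thus $\gamma(G)\le\gamma(G-v)$, and by Lemma~\ref{lem:gain} we may take $k=0$. When $B(u)\subseteq B(v)$, the hypothesis holds with $w=x$.
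\end{proof}

For larger sets $W$ we use the following conventions. We write $G'=G-W$, and we fix a dominating set $T'$ of $G'$ with $g_{G'}(T')=g(G')$, which exists by Lemma~\ref{lem:gain}. A vertex of $W$ is \emph{touched} if it has a neighbour in $T'$. Given $S\subseteq W$, the trace of a vertex of $W$ on $T'\cup S$ is \emph{new} if it is nonempty and no vertex of $G'$ has the same trace on $T'\cup S$. Since $T'$ dominates $G'$, \emph{a nonempty trace of an untouched vertex is always new}.

\begin{lemma}\label{lem:extend}
Let $G$ be connected, and let $W$ be a nonempty proper subset of $V$ such that $G-W$ is connected. Suppose that $k$ vertices dominate $W$, and that some $S\subseteq W$ yields at least $|S|+k$ distinct new traces. Then $W$ is reducible.
\end{lemma}

\begin{proof}
Clearly $\gamma(G)\le\gamma(G')+k$. The vertices of $G'$ have at least $t_{G'}(T')$ distinct nonempty traces on $T'\cup S$. Hence $t_G(T'\cup S)\ge t_{G'}(T')+|S|+k$, that is, $g_G(T'\cup S)\ge g_{G'}(T')+k$.
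\end{proof}

\subsection{Reducing the graph outside a connected set}

\begin{lemma}\label{lem:outside}
Let $U$ be a connected set which is not dominating in a connected graph $G$. Let $X$ be the set of vertices outside $U$ with a neighbour in $U$, and let $Z=V\setminus(U\cup X)$. If every vertex of $X$ is adjacent to every vertex of $Z$, and $Z$ contains no leaf, then $G$ has a reducible set.
\end{lemma}

\begin{proof}
Both $X$ and $Z$ are nonempty, and there is no edge between $U$ and $Z$. There are four cases. In the last three we apply Lemma~\ref{lem:extend}.

\medskip\noindent\textbf{Case 1: $Z$ and $X$ are cliques.}
Let $z\in Z$. If $|X|\ge2$, choose $v\in X$. Otherwise $|Z|\ge2$, because $z$ is not a leaf, and we choose $v\in Z\setminus\{z\}$. In both situations $G-v$ is connected and $B(z)=X\cup Z\subseteq B(v)$. Hence Lemma~\ref{lem:single} applies.

\medskip\noindent\textbf{Case 2: $Z$ is a clique, and $X$ contains nonadjacent vertices $x,x'$.}
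Let $z\in Z$. Take $W=X\cup Z=B(z)$ and $k=1$, so that $G'=G[U]$.

If some $y\in X$ is touched, let $S=\{z\}$. The traces of $y$ and $z$ differ, since $z$ is untouched. Both contain $z$, which has no neighbour in $U$, so both are new.

If no vertex of $X$ is touched, let $S=\{x,x'\}$. The untouched vertices $x,x',z$ have the three traces $\{x\}$, $\{x'\}$, $\{x,x'\}$.

\medskip\noindent\textbf{Case 3: $Z$ contains nonadjacent vertices $z,z'$, and $X$ contains three pairwise nonadjacent vertices $x_1,x_2,x_3$.}
Take $W=X\cup Z$, which is dominated by $\{z,x_1\}$, and $k=2$. Again $G'=G[U]$, so $z$ and $z'$ are untouched.

If one of the three vertices, say $x_1$, is touched, let $S=\{z,x_1\}$. The traces of $z,x_1,x_2,z'$ meet $S$ in
\[
\{z,x_1\},\quad\{z,x_1\},\quad\{z\},\quad\{x_1\},
\]
respectively. The first two traces differ on $T'$, so all four are distinct. The first three are new because they contain $z$, and the last is new because $z'$ is untouched.

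Otherwise let $S=\{z,x_1,x_2\}$. The untouched vertices $z,z',x_1,x_2,x_3$ have the five traces
\[
\{z,x_1,x_2\},\quad\{x_1,x_2\},\quad\{z,x_1\},\quad\{z,x_2\},\quad\{z\}.
\]

\medskip\noindent\textbf{Case 4: $Z$ contains nonadjacent vertices $z,z'$, and $X$ contains no three pairwise nonadjacent vertices.}
Fix $x\in X$. The set $X'=X\setminus B(x)$ is a clique, possibly empty. Take $W=Z\cup(X\setminus X')$, which is dominated by $x$, and $k=1$. The graph $G'=G[U\cup X']$ is connected.

Suppose first that no vertex of $X'$ has the same trace on $T'$ as $x$. Let $S=\{z,z'\}$. The vertices of $X'$ are adjacent to both elements of $S$, and those of $U$ to neither. The traces of $z$ and $z'$ meet $S$ in $\{z\}$ and $\{z'\}$, so they are new. The trace of $x$ contains $S$ and differs from the traces of the vertices of $X'$. It is a third new trace.

Suppose now that some $x'\in X'$ has the same trace on $T'$ as $x$. Then $x$ is touched, because $T'$ dominates $x'$. Every vertex of the clique $X'$ lies in $B(x')\setminus B(x)$, so $T'\cap X'=\emptyset$. Consequently $z$ and $z'$ are untouched. Let $S=\{z,x\}$. Then $z$ and $z'$ have the new traces $\{z,x\}$ and $\{x\}$. The trace of $x$ strictly contains $\{z,x\}$. It is a third new trace, since no vertex of $G'$ is adjacent to both $z$ and $x$.
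\end{proof}

\subsection{Identifying leaves and their supports}\label{sec:leaves}

\begin{lemma}\label{lem:corona}
Let $G$ be connected and let $W\subseteq V$. Suppose that $G[W]$ is obtained from a connected graph $H$ by attaching one leaf $\ell(b)$ to each vertex $b$ of a nonempty set $\Sigma\subseteq V(H)$.
\begin{enumerate}
\item If $W=V$ and $\Sigma=V(H)$, then $g(G)\ge\gamma(G)-1$.
\item Suppose that $W\neq V$, that $G-W$ is connected, that $V(H)\setminus\Sigma=\{c\}$, and that $c$ is the only vertex of $W$ with neighbours outside $W$. Then $W$ is reducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=|\Sigma|$. In both parts $\Sigma$ dominates $W$.

Group the vertices of $H$ according to their balls in $H$, and let $Y$ contain one vertex of each group. Then $Y$ dominates $H$, and $H[Y]$ is connected and has no twins. Moreover, $|Y|=1$ exactly when $H$ is complete. Define
\[
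S_Y=Y\cup\{\ell(b):b\in\Sigma\setminus Y\}.
\]
The following traces on $S_Y$ occur.
\begin{itemize}
\item A vertex $y\in Y$ has trace $B(y)\cap Y$.
\item For $b\in\Sigma\cap Y$, the leaf $\ell(b)$ has trace $\{b\}$.
\item For $b\in\Sigma\setminus Y$, the leaf $\ell(b)$ has trace $\{\ell(b)\}$, and $b$ has the strictly larger trace $\{\ell(b)\}\cup(B(b)\cap Y)$.
\end{itemize}
Traces of the first kind are pairwise distinct, and they have at least two elements if $|Y|\ge2$. Hence all the listed traces are nonempty and distinct, with one exception: if $Y=\{b\}\subseteq\Sigma$, then $b$ and $\ell(b)$ have the same trace.

In the first part, $|S_Y|=k$ and there are at least $2k-1$ nonempty traces. Thus $g(G)\ge k-1\ge\gamma(G)-1$.

In the second part we apply Lemma~\ref{lem:extend} with $S=S_Y$ for a suitable $Y$. All vertices of $W\setminus\{c\}$ are untouched, so their traces are new. Any trace meeting $\Sigma$ is new as well.

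If $H$ is not complete, choose $Y$ to contain $c$. Then $|S|=k+1$, and the $2k+1$ vertices of $W$ have distinct traces. The trace of $c$ is new because $c$ has a neighbour in $Y\cap\Sigma$.

If $H$ is complete and $c$ is untouched, take $Y=\{c\}$. Again $|S|=k+1$ and there are $2k+1$ new traces.

If $H$ is complete and $c$ is touched, take $Y=\{b\}$ with $b\in\Sigma$. Now $|S|=k$, and $W\setminus\{c\}$ provides $2k-1$ new traces, all disjoint from $T'$. The trace of $c$ contains $b$ and meets $T'$, which brings the total to $2k$.
\end{proof}

\subsection{The main result}\label{sec:main}

\begin{theorem}\label{th:main}
Every connected graph $G$ satisfies $g(G)\ge\gamma(G)-1$. In particular, every connected identifiable graph $G$ on $n$ vertices satisfies
\[
\M(G)+\gamma(G)\le n+1.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gain}, it suffices to prove the first statement. Let $G$ be a counterexample of minimum order. Then $G$ has no reducible set. Also $\gamma(G)\ge g(G)+2\ge2$, so $n\ge4$ and no leaf is a support. Call a vertex \emph{ordinary} if it is neither a leaf nor a support.

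\medskip\noindent\textbf{Claim 1.} \emph{Every support is adjacent to exactly one leaf. An ordinary vertex which is not a cut vertex has only ordinary neighbours.}

\smallskip
Let $u$ be a leaf with support $w$, and let $v\neq u$ be a neighbour of $w$. Both vertices $x\in B(u)$ satisfy $B(x)\subseteq B(w)$. By Lemma~\ref{lem:single}, $v$ must be a cut vertex, and in particular $v$ is not a leaf. Since no ordinary vertex is adjacent to a leaf, the claim follows.

\medskip\noindent\textbf{Claim 2.} \emph{Every connected set containing all the leaves of $G$ is dominating.}

\smallskip
Otherwise, let $U$ be maximal among the connected sets which contain all the leaves and are not dominating. Define $X$ and $Z$ as in Lemma~\ref{lem:outside}. For each $x\in X$, the connected set $U\cup\{x\}$ is dominating by maximality, so $x$ is adjacent to all of $Z$. Lemma~\ref{lem:outside} gives a reducible set, a contradiction.

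\medskip
There is an ordinary vertex, since otherwise Claim~1 and Lemma~\ref{lem:corona}(1) give $g(G)\ge\gamma(G)-1$. Suppose that no ordinary vertex is a cut vertex. By Claim~1 and connectivity, all vertices are then ordinary. So there are no leaves, and Claim~2 applied to a single vertex gives $\gamma(G)=1$, which is false.

We may therefore choose an ordinary cut vertex $c$ and a component of $G-c$, with vertex set $R$, so that $|R|$ is maximum over all such choices. Put $W=V\setminus R$. No ordinary vertex $c'\in W\setminus\{c\}$ is a cut vertex, because $R\cup\{c\}$ lies in a single component of $G-c'$.

\medskip\noindent\textbf{Claim 3.} \emph{The set $W\setminus\{c\}$ contains no ordinary vertex.}

\smallskip
Suppose that a component of $G-c$, with vertex set $K\neq R$, contains one. By Claim~1, all vertices of $K$ are ordinary. The set $V\setminus K$ is connected and contains all the leaves, so it is dominating by Claim~2. Hence $K\subseteq N(c)$, and $B(x)\subseteq B(c)$ for every $x\in K\cup\{c\}$. Since $K$ contains no leaf, it contains two distinct vertices $u,v$. The vertex $v$ is not a cut vertex, and $B(u)\subseteq K\cup\{c\}$. Lemma~\ref{lem:single}, with $w=c$, shows that $\{v\}$ is reducible. This contradiction proves the claim.

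\medskip
The set $W\setminus\{c\}$ is nonempty, and its only neighbour outside itself is the ordinary vertex $c$. By Claims~1 and~3, it consists of a nonempty set $\Sigma$ of supports together with one leaf for each of them. Both $G[\Sigma\cup\{c\}]$ and $G-W=G[R]$ are connected. By Lemma~\ref{lem:corona}(2), $W$ is reducible, which is a final contradiction.
\end{proof}

\begin{proposition}\label{prop:tight}
For every $k\ge1$, some connected identifiable graph $G$ with $\gamma(G)=k$ satisfies $\M(G)+\gamma(G)=n+1$.
\end{proposition}

\begin{proof}
For $k=1$ take $K_1$. For $k\ge2$, attach one leaf to each vertex of $K_k$, so that $n=2k$ and $\gamma(G)=k$. Two supports are separated only by their leaves, so an identifying code omits at most one leaf. A leaf is separated from its support only by the other supports. Hence a code containing all the leaves also contains a support. A code omitting a leaf contains the support of that leaf, to dominate it, and one other support. In both cases the code has at least $k+1$ vertices.
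\end{proof}

Equality also holds for $C_4$ and $C_7$; we do not classify the equality cases. Connectivity is needed, since disjoint copies of $P_4$ have $\M(G)+\gamma(G)=5n/4$.

\begin{corollary}\label{cor:main}
Let $G$ be a connected identifiable graph with $n\ge3$.
\begin{enumerate}
\item $\M(G)\le n+1-\gamma(H)$ for every connected induced subgraph $H$ of $G$.
\item If $G$ has $s$ supports, then $\M(G)\le n+1-s$.
\item Let $d_1\ge\dots\ge d_n$ be the degrees, and let $k$ be least with $\sum_{i=1}^k(d_i+1)\ge n$. Then $\M(G)\le n+1-k\le n+1-\frac n{\Delta+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $n-\M(G)=g(G)\ge g(H)\ge\gamma(H)-1$. The other statements follow from $\gamma(G)\ge s$ and $\gamma(G)\ge k$.
\end{proof}

\section{Improved bounds when the balls are far apart}\label{sec:far}

\subsection{A bound in terms of symmetric differences}

For an identifiable graph $G$, let $\tau_d(G)$ be the minimum size of a set separating all pairs $u\neq v$ with $|B(u)\oplus B(v)|<d$. The next theorem shows that all the other pairs together cost little.

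Its proof has three steps. The first is modelled on Zemlyachenko's valence reduction for graph isomorphism~\cite{ZKT}. The second is a random choice, as in the classical bound for domination~\cite{AS}. The third is Lemma~\ref{lem:gain}.

\begin{theorem}\label{th:dist}
For every identifiable graph $G$ on $n$ vertices and every integer $d\ge3$,
\[
\tau_d(G)\le\M(G)\le\tau_d(G)+\frac{2\ln d+\ln\ln d+5}{d}\,n+1.
\]
In particular, if $n\ge2$ and $|B(u)\oplus B(v)|\ge d$ for all $u\neq v$, then $\M(G)\le(2+o_d(1))\frac{\ln d}{d}\,n$.
\end{theorem}

\begin{proof}
The lower bound is clear. Put $\lambda=2\ln d+\ln\ln d$ and $p=\lambda/d$. We may assume $p<1$, since otherwise the upper bound exceeds $n$. A \emph{class} of a set $T$ is a maximal set of vertices with the same trace on $T$.

\medskip\noindent\textbf{Step 1: removing balanced splits.}
Start with a set $T$ attaining $\tau_d(G)$. While there are a class $K$ and a vertex $x$ such that both $K\cap B(x)$ and $K\setminus B(x)$ have at least $d$ elements, add $x$ to $T$. The quantity $\sum_K\max\{|K|-d,0\}$ is at most $n$, and it never increases when a class is split. Each addition decreases it by at least $d$. So the process ends with $|T|\le\tau_d(G)+n/d$.

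For each class $K$ of the final set $T$ and each vertex $x$, let $P_K(x)$ be one of the sets $K\cap B(x)$ and $K\setminus B(x)$ that has fewer than $d$ elements. For $u\in K$, put
\[
A(u)=\{x\in V:u\in P_K(x)\}.
\]
Each vertex belongs to fewer than $d$ of the sets $A(u)$ with $u\in K$. For distinct $u,v\in K$ we have
\[
A(u)\oplus A(v)=B(u)\oplus B(v),
\]
and this set has at least $d$ elements, because $T$ does not separate $u$ and $v$. In particular, at most one $u\in K$ has $|A(u)|<d/2$.

\medskip\noindent\textbf{Step 2: adding a random set.}
Form $R$ by taking each vertex independently with probability $p$. Call $u\in K$ \emph{bad} if
\begin{enumerate}
\item[(i)] $|A(u)|\ge d/2$ and $A(u)\cap R=\emptyset$, or
\item[(ii)] $A(u)\cap R=A(v)\cap R\neq\emptyset$ for some $v\in K\setminus\{u\}$.
\end{enumerate}
Event (i) has probability at most $e^{-\lambda/2}\le1/d$.

To bound (ii), list $A(u)$ as $x_1,x_2,\dots$, and suppose that $x_i$ is its first element in $R$. The vertex $v$ must satisfy $x_i\in A(v)$, which leaves fewer than $d$ choices. For each choice, $R$ has to contain $x_i$ and to avoid
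\[
\{x_1,\dots,x_{i-1}\}\cup(A(u)\oplus A(v)).
\]
This set has at least $\max\{i-1,d\}$ elements and does not contain $x_i$. Hence (ii) has probability at most
\[
d\sum_{i\ge1}p(1-p)^{\max\{i-1,d\}}=d(pd+1)(1-p)^d\le\frac{\lambda+1}{d\ln d}\le\frac3d,
\]
where we used $1+\ln\ln d\le\ln d$. Let $b$ be the number of bad vertices. By linearity of expectation, some choice of $R$ satisfies $|R|+b\le(\lambda+4)n/d$.

\medskip\noindent\textbf{Step 3: completing the code.}
Two vertices $u,v\in K$ have the same trace on $T\cup R$ exactly when $A(u)\cap R=A(v)\cap R$. If this set is nonempty, both are bad. If it is empty, at least one is bad. So the vertices which are not bad have distinct traces, and $t_G(T\cup R)\ge n-b-1$. By Lemma~\ref{lem:gain},
\[
\M(G)\le|T|+|R|+b+1\le\tau_d(G)+\frac{\lambda+5}{d}\,n+1.
\]
Under the hypothesis of the last statement, $\tau_d(G)=0$ and $1\le n/d$.
\end{proof}

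\begin{corollary}\label{cor:codeg}
If $G$ has minimum degree $\delta$, and any two vertices have $o(\delta)$ common neighbours as $\delta\to\infty$, then $\M(G)\le(1+o_\delta(1))\frac{\ln\delta}{\delta}\,n$. This applies in particular to graphs of girth at least~$5$.
\end{corollary}

\begin{proof}
Two vertices with at most $t$ common neighbours satisfy $|B(u)\oplus B(v)|\ge2(\delta-1-t)$.
\end{proof}

\subsection{Sharpness}

The constant $2$ is needed even for domination alone, by the usual first moment computation for random graphs.

\begin{proposition}\label{prop:random}
Let $0<\varepsilon<1$ and let $d$ be large enough. For every $n\ge d^2$, there is a graph $G$ on $n$ vertices such that $|B(u)\oplus B(v)|\ge d$ for all $u\ne v$, and
\[
\M(G)\ge\gamma(G)\ge2\,\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac{\ln d}{d}\,n.
\]
\end{proposition}

\begin{proof}
Let $d^2\le m\le2d^2$, and consider the random graph on $m$ vertices with edge probability $q=(1+\varepsilon)d/(2m)$. Each degree is binomial with mean $(1+\varepsilon-o(1))d/2$. For $u\ne v$, the number of other vertices adjacent to exactly one of them is binomial with mean $(1+\varepsilon-o(1))d$. By Chernoff's bound, with probability at least $1-O(d^4)e^{-\Omega(d)}$, all degrees are at least $d/2$ and any two balls differ in at least $d$ vertices.

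Put $k=\lfloor(1-\varepsilon)(\ln d)/q\rfloor=O(d\ln d)$. A fixed set of $k$ vertices is dominating with probability at most
\[
\exp\bigl(-(m-k)(1-q)^k\bigr)=\exp\bigl(-d^{1+\varepsilon+o(1)}\bigr).
\]
There are at most $m^k=\exp(O(d\ln^2d))$ such sets. So some graph on $m$ vertices has the two properties above and has domination number greater than $k$.

Write $n$ as a sum of integers between $d^2$ and $2d^2$, and take the disjoint union of the corresponding graphs. Balls in different components are disjoint and have more than $d/2$ elements each, so they also differ in at least $d$ vertices.
\end{proof}

\subsection{Summary of all results}

Table~\ref{table} collects the upper bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
\hline
Hypothesis & Upper bound on $\M(G)$ & Reference\\
\hline
Connected & $n+1-\gamma(G)$ & Theorem~\ref{th:main}\\
Connected, $s$ supports & $n+1-s$ & Corollary~\ref{cor:main}\\
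Connected, maximum degree $\Delta$ & $n+1-\frac{n}{\Delta+1}$ & Corollary~\ref{cor:main}\\
Any two balls differ in at least $d$ vertices & $(2+o_d(1))\frac{\ln d}{d}\,n$ & Theorem~\ref{th:dist}\\
Minimum degree $\delta$, $o(\delta)$ common neighbours & $(1+o_\delta(1))\frac{\ln\delta}{\delta}\,n$ & Corollary~\ref{cor:codeg}\\
\hline
\end{tabular}
\caption{Bounds for identifiable graphs on $n\ge3$ vertices.}\label{table}
\end{table}

\section{On the complexity of finding the code and the dominating set}\label{sec:algo}

Both parameters in~\eqref{eq:main} are NP-hard to compute. However, our reductions do not depend on optimality. Each turns any dominating set of $G-W$ into one of $G$ by adding at most $k$ to its size. Each also turns any dominating set $T'$ of $G-W$ into a set whose gain in $G$ is at least $g_{G-W}(T')+k$.

This gives a recursive procedure which returns dominating sets $T$ and $D$ with $g_G(T)\ge|D|-1$. If one vertex $v$ dominates $G$, return $T=D=\{v\}$. If Lemma~\ref{lem:corona}(1) applies, return $T=S_Y$ and $D=\Sigma$. Otherwise the proof of Theorem~\ref{th:main} finds a reduction, as follows.
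\begin{enumerate}
\item If Lemma~\ref{lem:single} applies to some pair of vertices, use it.
\item Otherwise, if there is no leaf, grow a maximal connected non-dominating set from one vertex and use Lemma~\ref{lem:outside}.
\item Otherwise, choose $c$ and $R$ as in the proof. If another component $K$ of $G-c$ contains an ordinary vertex, then $V\setminus K$ is not dominating, by the argument of Claim~3. Grow it in the same way and use Lemma~\ref{lem:outside}. If there is no such component, use Lemma~\ref{lem:corona}(2).
\end{enumerate}
After the recursive call, extend both sets as the reduction prescribes, and make $T$ dominating by Lemma~\ref{lem:gain}.

There are at most $n$ calls. With an adjacency matrix, the work within one call takes $O(n^3)$ time; this includes computing all inclusions between balls and the components of every graph $G-v$. Extending the final set $T$ to an identifying code also takes $O(n^3)$ time. We obtain the following.

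\begin{theorem}
Given a connected identifiable graph on $n$ vertices, one can compute in time $O(n^4)$ an identifying code $C$ and a dominating set $D$ such that $|C|+|D|\le n+1$.
\end{theorem}

\end{document}
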